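\documentclass[a4paper,10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,esint}
\newtheorem{theorem}{Theorem}[section]
\newtheorem*{theorem-plain}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\DeclareMathOperator{\Div}{div}
\DeclareMathOperator{\spt}{spt}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\epsilon}{\varepsilon}

\begin{document}
\title[The exact range of the Calder\'on--Zygmund theory]{The exact range of the global Calder\'on--Zygmund theory for nonlinear parabolic systems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the exponents $q$ for which $F\in L^q$ implies $Du\in L^q$ for parabolic systems
\[
\partial_tu-\Div b(x,t,Du)=\Div(|F|^{p-2}F),\qquad p>\tfrac{2n}{n+2},
\]
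where $b$ has $p$-growth, is VMO in $x$ and measurable in $t$, and need not have diagonal structure. We prove the implication up to the lateral boundary for $p<q\le p+\frac4n+\epsilon$. At the boundary this was known only for $p=2$. We then show that $p+\frac4n$ is optimal in every dimension $n\ge2$ and for every number $N\ge2$ of equations. For each $q>p+\frac4n$ we construct a system $\partial_tu=\Div b(t,Du)$ with a solution that starts from smooth periodic data and has $Du\notin L^q_{\rm loc}$.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Consider a parabolic system
\begin{equation}\label{model}
\partial_tu-\Div b(x,t,Du)=\Div(|F|^{p-2}F)
\end{equation}
for a map $u$ with values in $\R^N$. The field $b$ is elliptic with $p$-growth, VMO in $x\in\R^n$ and measurable in $t$. The basic problem of nonlinear Calder\'on--Zygmund theory is to find the exponents $q>p$ for which $F\in L^q$ implies $Du\in L^q$.

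For the $p$-Laplacian all exponents are allowed. The elliptic case is due to Iwaniec \cite{Iw} and DiBenedetto \& Manfredi \cite{DM}. The parabolic case is due to Acerbi \& Mingione \cite{AM} in the interior and to B\"ogelein \cite{B} up to the lateral boundary. There is no restriction for general scalar equations either \cite{BOR}. For general systems the theory is limited by the regularity of solutions to the frozen system
\begin{equation}\label{frozen}
\partial_tw-\Div b(t,Dw)=0 .
\end{equation}
Building on the work of Campanato \cite{C} for $p=2$, Duzaar, Mingione \& Steffen \cite{DMS} ($p\ge2$) and Scheven \cite{S} ($p<2$) obtained interior estimates in the range $q<p+\frac4n+\epsilon$. The recent interior theory of Andrade \& Moring \cite{AnM} for non-divergence data has the same range. To our knowledge, two questions have remained open.

The first concerns the boundary. In \cite{B} the global estimate is reduced to a boundary a priori estimate for \eqref{frozen}. That estimate was available for $p=2$ \cite{BDM}, and the case of general $p$ is left open in \cite[Section 2.2]{B}. The obstacle identified there is that the system has to supply both the time derivative and the second normal derivative.

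The second question is whether $p+\frac4n$ is the true limit. Some upper bound is needed, by the singular minimizers of \v Sver\'ak \& Yan \cite{SY}. However, stationary solutions have gradients in $L^{np/(n-2)}_{\rm loc}$ for $n\ge3$, and $\frac{np}{n-2}>p+\frac4n$. For $n=2$ they are locally Lipschitz. So stationary examples cannot decide the question. Singularities arising from smooth data were constructed for linear and quasilinear systems by Star\'a, John \& Mal\'y \cite{SJM} and Mooney \cite{M1}. In \cite{M2} Mooney proved that the energy estimates are sharp for linear systems with measurable coefficients. The coefficients in these examples are discontinuous in $x$ or depend on $u$, and they are not obtained by differentiating a system \eqref{frozen}.

We answer both questions.

\begin{theorem-plain}
Let $n\ge2$, $N\ge2$ and $p>\frac{2n}{n+2}$.
\begin{enumerate}
\item[(i)] If $p<q\le p+\frac4n$, the $L^q$-estimate for the gradient holds for every system \eqref{model} up to the lateral boundary of a $C^1$ domain.
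\item[(ii)] If $q>p+\frac4n$, there is a system \eqref{frozen} in the same class with a solution that has smooth periodic initial values and whose gradient does not belong to $L^q_{\rm loc}$.
\end{enumerate}
\end{theorem-plain}

Part (ii) includes the case $n=N=p=2$. By Ne\v cas \& \v Sver\'ak \cite{NS}, solutions are smooth in this case if $b$ is smooth and independent of time. Thus measurable dependence on time, which costs nothing in the linear theory \cite{DK}, destroys regularity for nonlinear systems.

\section{Statement of the results}\label{sec:results}

Throughout, $n\ge2$, $N\ge1$ and $p>\frac{2n}{n+2}$. We consider fields $b(z,\xi)$, with $z=(x,t)$ and $\xi\in\R^{Nn}$, such that $b$ and $\partial_\xi b$ are Carath\'eodory maps and
\begin{equation}\label{structure}
\left\{\begin{aligned}
&|b(z,\xi)|+(\mu^2+|\xi|^2)^{\frac12}|\partial_\xi b(z,\xi)|\le L(\mu^2+|\xi|^2)^{\frac{p-1}2},\\
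&\langle\partial_\xi b(z,\xi)\xi_o,\xi_o\rangle\ge\nu(\mu^2+|\xi|^2)^{\frac{p-2}2}|\xi_o|^2 .
\end{aligned}\right.
\end{equation}
Here $0<\nu\le1\le L$ and $\mu\in[0,1]$. If $p<2$ and $\mu=0$, the derivative is only required for $\xi\ne0$.

\subsection{Estimates up to the lateral boundary}
Let $\Omega\subset\R^n$ be a bounded $C^1$ domain and $\Omega_T=\Omega\times(0,T)$. We adopt the setting of \cite{B}. The VMO condition requires that, for $x_o\in\Omega$, small $r$ and $x\in\Omega\cap B_r(x_o)$,
\begin{equation}\label{vmo}
\Big|b(x,t,\xi)-\fint_{\Omega\cap B_r(x_o)}b(y,t,\xi)\,dy\Big|\le{\bf v}_{x_o}(x,r)(\mu^2+|\xi|^2)^{\frac{p-1}2},
\end{equation}
where $0\le{\bf v}_{x_o}\le2L$ and
\[
{\bf V}(\varrho):=\sup_{x_o\in\Omega}\sup_{r\le\varrho}\fint_{\Omega\cap B_r(x_o)}{\bf v}_{x_o}(x,r)\,dx\to0\quad\text{as }\varrho\downarrow0 .
\]
The system may be governed by any Carath\'eodory field $a$ that is asymptotic to $b$, meaning that
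\begin{equation}\label{asym}
|a(z,u,\xi)-b(z,\xi)|\le\omega(|\xi|)(1+|\xi|)^{p-1}
\end{equation}
for a bounded function $\omega$ with $\omega(s)\to0$ as $s\to\infty$. We consider weak solutions $u\in C^0([0,T];L^2)\cap L^p(0,T;W^{1,p})$ of
\begin{equation}\label{CD}
\left\{\begin{aligned}
\partial_tu-\Div a(z,u,Du)&=\Div(|F|^{p-2}F)+f&&\text{in }\Omega_T,\\
u&=g&&\text{on }\partial_{\mathcal P}\Omega_T ,
\end{aligned}\right.
\end{equation}
where $\partial_{\mathcal P}\Omega_T$ is the parabolic boundary, with data
\begin{equation}\label{data}
F,\,Dg\in L^q(\Omega_T),\qquad f,\,\partial_tg\in L^{q_*}(\Omega_T),\qquad q_*:=\frac{q(n+2)}{p(n+2)-n}.
\end{equation}
The notation for cylinders is given in Section \ref{sec:notation}.

\begin{theorem}\label{thm:CZ}
There is $\epsilon=\epsilon(n,N,p,\nu,L)>0$ with the following property. Let $p<q\le p+\frac4n+\epsilon$, and let $u$ be a weak solution of \eqref{CD} under the assumptions \eqref{structure}--\eqref{asym} and \eqref{data}. Then
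\[
Du\in L^q(\Omega\times(\delta,T))\qquad\text{for every }\delta\in(0,T).
\]
Moreover, let $z_o\in\overline\Omega\times(0,T)$, $\varrho\le\varrho_o$ and $Q_{2\varrho}(z_o)\subset\R^n\times(0,T)$, and put $U_\varrho=Q_\varrho(z_o)\cap\Omega_T$. Then
\begin{align}\label{CZest}
\fint_{U_\varrho}|Du|^q\,dz\le c\bigg[&\Big(\fint_{U_{2\varrho}}|Du|^p\,dz\Big)^{\frac qp}+\fint_{U_{2\varrho}}(|Dg|+|F|)^q\,dz\\
&+\varrho^{-n-2}\Big(\int_{U_{2\varrho}}(|\partial_tg|+|f|)^{q_*}dz\Big)^{1+\frac p{np+p-n}}+1\bigg]^{d-\frac pq(d-1)}.\notag
\end{align}
Here $d=\frac p2$ for $p\ge2$ and $d=\frac{2p}{p(n+2)-2n}$ for $p<2$. The constants $c$ and $\varrho_o$ depend on $n,N,p,\nu,L,q,\omega,{\bf V}$ and $\partial\Omega$.
\end{theorem}

Theorem \ref{thm:CZ} follows from the criterion of \cite{B}, recalled in Section \ref{sec:criterion}, and from the following a priori estimate.

\begin{theorem}\label{thm:apriori}
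There is $\chi=\chi(n,N,p,\nu,L)>p+\frac4n$ with the following property. Let $b=b(t,\xi)$ satisfy \eqref{structure}, and let $(x_o)_n\ge0$, $\varrho>0$ and $\lambda,\kappa\ge1$. Let $w\in C^0L^2\cap L^pW^{1,p}$ be a weak solution of \eqref{frozen} in $Q^+_{\varrho,\lambda}(z_o)$ that vanishes on $\Gamma\cap Q_{\varrho,\lambda}(z_o)$. Then
\begin{equation}\label{chireg}
\fint_{Q^+_{\varrho,\lambda}(z_o)}|Dw|^p\,dz\le\kappa\lambda^p
\quad\Longrightarrow\quad
\fint_{Q^+_{\varrho/2,\lambda}(z_o)}|Dw|^\chi\,dz\le c\,\lambda^\chi ,
\end{equation}
where $c=c(n,N,p,\nu,L,\kappa)$.
\end{theorem}

\subsection{Optimality of the exponent}

\begin{theorem}\label{thm:sharp}
Let $N\ge2$, $\mu\in[0,1]$ and $q>p+\frac4n$. There are a time $T_*>0$, a constant $\lambda_0>0$ and a field $b=b(t,\xi)$ satisfying \eqref{structure} for some $\nu,L$, with the following property. The $2\pi$-periodic weak solution of
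\[
\partial_tu=\Div b(t,Du)\ \text{ in }\R^n\times(0,\infty),\qquad u(x,0)=-\lambda_0\sum_{i=1}^n\cos x_i\,{\bf e}_2,
\]
satisfies $Du\notin L^q(U)$ for every neighborhood $U$ of $(0,T_*)$. If $\mu>0$, then $b$ is smooth in $\xi$. If $p=2$, the example can be chosen so that $u(\cdot,t)$ is smooth for all $t<T_*$.
\end{theorem}

\begin{corollary}\label{cor}
Let $N\ge2$ and $q>p$. The conclusion of Theorem \ref{thm:CZ}, including \eqref{CZest}, holds for all fields $b$ satisfying \eqref{structure} and \eqref{vmo}, with arbitrary $\nu$ and $L$, if and only if $q\le p+\frac4n$.
\end{corollary}

In particular, for fixed $n$, $N\ge2$ and $p$, the gain $\epsilon$ must tend to zero as the ellipticity degenerates. The fields in Theorem \ref{thm:sharp} are discontinuous in time and are not gradients. We make no claim about the optimal exponent for autonomous or variational systems.

\medskip
We close this section by describing the proofs. For Theorem \ref{thm:apriori} we never estimate the time derivative. We multiply the system by an anisotropic Laplacian of $w$ in which the normal direction has a small weight. Since $\partial_tw=0$ on the boundary, the time term is an exact derivative in every direction, including the normal one. The normal part of the elliptic term is estimated pointwise, and its errors are absorbed by the tangential part. Testing with second normal derivatives is familiar from the linear theory with coefficients measurable in time, see \cite{DK}. Global second order estimates for autonomous systems of $p$-Laplace type are proved in \cite{BR}. We obtain the gain $\epsilon$ by inserting a small power of the gradient into the test function, a device used in the interior in \cite{NS}.

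For Theorem \ref{thm:sharp}, note that the $L^2$-norm of the gradient of a periodic solution cannot increase. Concentration on a ball of radius $r$ therefore produces gradients of size at most $\lambda=r^{-n/2}$, and their natural lifetime is $r^2\lambda^{2-p}$. This scaling is critical exactly for $q=p+\frac4n$. We show that it can almost be attained, by repeating a step with three phases.
\begin{enumerate}
\item The solution is smoothed by the heat equation.
\item The gradient of the second component, which is locally invertible, serves as a coordinate. Through it, the nonlinearity writes a prescribed wave of frequency $R$ into the first component.
\item A Schr\"odinger flow with weak damping focuses this wave onto a ball of radius $1/R$. This multiplies the gradient by $R^{n/2}$, up to logarithms.
\end{enumerate}
Large skew-symmetric coefficients also drive the linear examples of \cite{M2}. Passing a solution to ever higher frequencies in successive time intervals is an idea known from counterexamples to unique continuation \cite{Mi}.

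\section{Preliminaries}

\subsection{Notation}\label{sec:notation}
We write
\[
Q_{\varrho,\lambda}(z_o)=B_\varrho(x_o)\times(t_o-\lambda^{2-p}\varrho^2,\,t_o+\lambda^{2-p}\varrho^2),\qquad Q_\varrho(z_o)=Q_{\varrho,1}(z_o).
\]
A superscript $+$ denotes intersection with $\{x_n>0\}$, and $\Gamma=\{x_n=0\}$. The symbol $D$ is the spatial gradient, and $D'=(\partial_1,\dots,\partial_{n-1})$. For a field $b$ and a positive function $a$, the notation $\partial_\xi b\simeq a$ means
\[
|\partial_\xi b|\le c\,a\qquad\text{and}\qquad\langle\partial_\xi b\,\xi_o,\xi_o\rangle\ge c^{-1}a\,|\xi_o|^2 .
\]
Existence and uniqueness for monotone Cauchy--Dirichlet and periodic problems are classical \cite{Li}. Testing a system with its solution is justified in the usual way, by Steklov averages.

\subsection{Auxiliary tools}
Fix a smooth nondecreasing function $\zeta$ with $\zeta=0$ on $[0,1]$ and $\zeta=1$ on $[2,\infty)$. For $s>1$ put
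\[
h_s(\xi)=\zeta(|\xi|)\,|\xi|^{s-2}\xi .
\]
This field is monotone and vanishes for $|\xi|\le1$, and $Dh_s\simeq|\xi|^{s-2}$ for $|\xi|\ge2$. We use it to change the growth of a field at infinity.

We also use the standard iteration lemma \cite[Lemma 6.1]{G}.

\begin{lemma}\label{lem:it}
Let $\Phi\ge0$ be bounded on $[r_0,r_1]$, and let $\Phi(r)\le\frac12\Phi(s)+B(s-r)^{-\alpha}$ for $r_0\le r<s\le r_1$. Then $\Phi(r_0)\le c(\alpha)B(r_1-r_0)^{-\alpha}$.
\end{lemma}

For $\theta\in\mathbb C$ with $\Re\theta>0$ let
\[
G_\theta(x)=(4\pi\theta)^{-n/2}e^{-|x|^2/(4\theta)},\qquad e^{\theta\Delta}v=G_\theta*v .
\]
Then $G_\theta*G_{\theta'}=G_{\theta+\theta'}$ and $\|G_\theta\|_{L^1}=(|\theta|/\Re\theta)^{n/2}$. Derivatives of $G_\theta$ are products of $G_\theta$ with polynomials in $x/\theta$ and $1/\theta$. Hence, for $1\le\Re\theta\le4$,
\begin{equation}\label{gauss}
|D^jG_\theta(x)|\le c_j|\theta|^{-\frac n2}e^{-|x|^2/(8|\theta|^2)},\qquad\|D^jG_\theta\|_{L^1}\le c_j|\theta|^{\frac n2}.
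\end{equation}

\subsection{Reduction to an a priori estimate}\label{sec:criterion}
The next result is \cite[Theorem 2.10]{B} combined with \cite[Definition 2.9]{B}, in the numbering of the arXiv version, for fields $b$ that do not depend on $u$.

\begin{theorem}[B\"ogelein]\label{thm:B}
Assume \eqref{structure}--\eqref{asym}, and let $\chi>p$. Suppose that \eqref{chireg} holds, for $\varrho\le1$ and solutions vanishing on $\Gamma$, for all fields of the form
\[
\fint_{B^+_\varrho(x_o)}b(\Phi(y),t,\xi)\,dy ,
\]
where $\Phi$ is a $C^1$-diffeomorphism mapping $B^+_\varrho(x_o)$ into $\Omega$. The constant in \eqref{chireg} may depend on $\kappa$ and $\|\Phi\|_{C^1}$. Then the conclusions of Theorem \ref{thm:CZ} hold for every $q\in(p,\chi)$ and all data \eqref{data}.
\end{theorem}

The averaged fields satisfy \eqref{structure} with the same constants. So Theorem \ref{thm:CZ} follows from Theorem \ref{thm:apriori}, with $\epsilon=\frac12(\chi-p-\frac4n)$.

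\section{Proof of the boundary estimate}

In this section we prove Theorem \ref{thm:apriori}. Replace $w$ and $b$ by
\[
(\lambda\varrho)^{-1}w(\varrho x,t_o+\lambda^{2-p}\varrho^2t)\qquad\text{and}\qquad\lambda^{1-p}b(t_o+\lambda^{2-p}\varrho^2t,\lambda\xi).
\]
This preserves \eqref{structure}, with $\mu/\lambda$ in place of $\mu$. We may therefore assume $\varrho=\lambda=1$, and we write $Q_r^+=Q_r^+(z_o)$. Constants $c$ depend only on $n,N,p,\nu,L$ unless stated otherwise.

\subsection{Approximation by systems with linear growth}
Let $b^{(j)}$ be the mollification of $b$ in $\xi$ on the scale $1/j$, and let $\mu_j=\mu+1/j$. Since $p>1$, we have $|b^{(j)}|\le c(\mu_j+|\xi|)^{p-1}$ and $\partial_\xi b^{(j)}\simeq(\mu_j+|\xi|)^{p-2}$. Put
\[
b_j(t,\xi)=\Big[1-\zeta\Big(\frac{|\xi|}{2j}\Big)\Big]b^{(j)}(t,\xi)+Kj^{p-1}h_2\Big(\frac\xi j\Big).
\]
Differentiating the cut-off gives a term of size $cj^{p-2}$, supported in $\{2j\le|\xi|\le4j\}$. For $K$ large it is dominated by the derivative of the last term. Hence, uniformly in $j$,
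\begin{equation}\label{bj}
\partial_\xi b_j\simeq a_j(|\xi|),\qquad a_j(s):=(\mu_j+\min\{s,j\})^{p-2}.
\end{equation}
Moreover $b_j=b^{(j)}$ for $|\xi|\le j$. For a solution $v$ of the system with field $b_j$ we write
\begin{equation}\label{HA}
H=\max\{1,|Dv|\},\qquad A=\min\{H,j\}^{p-2}.
\end{equation}

\begin{lemma}\label{lem:approx}
There are indices $j=j(k)\to\infty$ and weak solutions $v_k\in C^0L^2\cap L^2W^{1,2}$ of $\partial_tv_k=\Div b_j(t,Dv_k)$ in $Q^+_{3/4}$, vanishing on $\Gamma$, such that $Dv_k\to Dw$ almost everywhere. The corresponding functions \eqref{HA} satisfy
\begin{equation}\label{energy}
\int_{Q^+_{3/4}}AH^2\,dz\le c\,\kappa .
\end{equation}
\end{lemma}

\begin{proof}
Let $\sigma=b(t,Dw)$. Across $\Gamma$, reflect $w$ and the tangential columns of $\sigma$ oddly, and reflect the normal column evenly. The equation $\partial_tw=\Div\sigma$ persists in the reflected domain. Mollifying in space and time with an even kernel gives maps $g_k,\sigma_k$ that are smooth on $\overline{Q^+_{3/4}}$ and satisfy
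\[
\partial_tg_k=\Div\sigma_k,\qquad g_k=0\text{ on }\Gamma,\qquad Dg_k\to Dw\text{ in }L^p,\qquad\sigma_k\to\sigma\text{ in }L^{p'}.
\]
Choose $j=j(k)\ge k$ so large that
\[
r_k:=\sigma_k-b_j(t,Dg_k)\to0\text{ in }L^{p'},\qquad M_k:=1+|Dg_k|+|r_k|^{\frac1{p-1}}\le j .
\]
Let $v_k$ be the solution with Cauchy--Dirichlet datum $g_k$, and put
\[
e_k=|Dv_k-Dg_k|,\qquad\Psi_k=a_j(|Dv_k|+|Dg_k|)\,e_k^2 .
\]
Testing with $v_k-g_k$ and using \eqref{bj} gives $\int\Psi_k\,dz\le c\int|r_k|e_k\,dz$.

Let $K_1\ge4$. Where $e_k\ge K_1M_k$, the function $\Psi_k$ is comparable to $a_j(e_k)e_k^2$, and
\[
c\,a_j(e_k)e_k\ge K_1^{\min\{1,p-1\}}M_k^{p-1}\ge K_1^{\min\{1,p-1\}}|r_k| .
\]
For $K_1$ large, the contribution of this set can be absorbed. Thus
\[
\int\Psi_k\,dz\le c\int|r_k|M_k\,dz\to0 .
\]
Along a subsequence, $\Psi_k\to0$ and $Dg_k\to Dw$ almost everywhere, and therefore $Dv_k\to Dw$ almost everywhere. Distinguishing the cases $e_k\le4M_k$ and $e_k>4M_k$ gives $AH^2\le c(\Psi_k+M_k^p)$. This proves \eqref{energy} for large $k$.
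\end{proof}

We now fix $k$ and write $v=v_k$.

\begin{lemma}\label{lem:W22}
For $s<\frac34$ we have $D^2v,\,\partial_tv\in L^2(Q_s^+)$ and $Dv\in L^{2+4/n}(Q_s^+)$.
\end{lemma}

\begin{proof}
The constants in this proof may depend on $j$, so that $b_j$ is Lipschitz and strongly monotone. All statements are local in $Q^+_{3/4}\cup\Gamma$.

Tangential difference quotients of $v$ vanish on $\Gamma$ and solve linear uniformly parabolic systems. The energy inequality gives $DD'v\in L^2$ and $D'v\in L^\infty L^2$. Let $b_{j,i}$ be the $i$-th column of $b_j$. Then
\[
f_0:=\sum_{i<n}\partial_i[b_{j,i}(t,Dv)]\in L^2 .
\]
Extend $v$ and $f_0$ oddly across $\Gamma$, and let $P$ be the even extension of $D'v$. Then $\partial_nP\in L^2$, and in the reflected domain
\[
\partial_tv-\partial_n\big[b_{j,n}(t,P,\partial_nv)\big]=f_0 .
\]
Indeed, even test functions give zero on both sides, and odd test functions vanish on $\Gamma$.

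Let $\Delta_h$ be the difference quotient in the direction $x_n$. Apply it to this equation and test with $\eta^2\Delta_hv$, where $\eta$ is a cut-off function. We have
\begin{gather*}
\Delta_h[b_{j,n}]\cdot\Delta_h\partial_nv\ge c^{-1}|\Delta_h\partial_nv|^2-c|\Delta_hP|^2,\\
\Big|\int\Delta_hf_0\cdot\eta^2\Delta_hv\,dz\Big|\le\|f_0\|_{L^2}\|\partial_n(\eta^2\Delta_hv)\|_{L^2}.
\end{gather*}
It follows that $\partial_n^2v\in L^2$ and $\partial_nv\in L^\infty L^2$. The system now gives $\partial_tv\in L^2$, and the parabolic Sobolev inequality gives $Dv\in L^{2+4/n}$.
\end{proof}

\subsection{A weighted energy estimate}

\begin{lemma}\label{lem:cacc}
There is $\gamma=\gamma(n,N,p,\nu,L)\in(0,\frac2n]$ such that, for $\frac12\le r<s<\frac34$,
\[
\sup_{|t-t_o|<r^2}\int_{B_r^+(x_o)}H^{2+2\gamma}dx+\int_{Q_r^+}AH^{2\gamma}|DH|^2dz\le\frac c{(s-r)^2}\int_{Q_s^+}(1+A)H^{2+2\gamma}dz .
\]
The right-hand side is finite.
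\end{lemma}

\begin{proof}
Finiteness follows from Lemma \ref{lem:W22}, since $\gamma\le\frac2n$. Let $\theta_i=1$ for $i<n$ and $\theta_n=\theta$, where $\theta\in(0,1]$ will be chosen. For $\delta>0$ put
\[
\Theta=1+\sum_i\theta_i|\partial_iv|^2,\qquad m=\Big(\frac\Theta{1+\delta\Theta}\Big)^\gamma,\qquad\phi(\Theta)=\int_0^\Theta\Big(\frac y{1+\delta y}\Big)^\gamma dy .
\]
The weight $m$ is bounded. Since $|D\Theta|\le2\Theta^{1/2}|D^2v|$,
\begin{equation}\label{Dm}
\theta_i|\partial_iv|\,|Dm|\le2\gamma\,m\,|D^2v| .
\end{equation}
Let $\eta\in C_0^\infty(Q_s(z_o))$ equal $1$ on $Q_r(z_o)$, with $|D\eta|^2+|\partial_t\eta|\le c(s-r)^{-2}$. By Lemma \ref{lem:W22} the system holds almost everywhere. We multiply it by
\[
-\sum_{i=1}^n\theta_i\,\partial_i(\eta^2m\,\partial_iv)\in L^2
\]
and integrate over the half-space.

\emph{The time term.} As $\partial_tv=0$ on $\Gamma$, integration by parts produces no boundary term, also for $i=n$. So this term equals
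\[
\frac12\frac d{dt}\int\eta^2\phi(\Theta)\,dx-\int\eta\,\partial_t\eta\,\phi(\Theta)\,dx .
\]
To justify this, mollify $v$ in time, which preserves the boundary values. One can then pass to the limit, because $\phi(\Theta)$ is a function of $Dv$ with bounded continuous second derivatives.

\emph{The elliptic term.} Write $\sigma=b_j(t,Dv)$, $\mathbb A=\partial_\xi b_j(t,Dv)$ and $a=a_j(|Dv|)$. For $i<n$ the map $\eta^2m\,\partial_iv$ vanishes on $\Gamma$. Hence
\[
\int\Div\sigma\cdot\partial_i(\eta^2m\,\partial_iv)\,dx=\int\big\langle\mathbb A\,D\partial_iv,\,D(\eta^2m\,\partial_iv)\big\rangle\,dx .
\]
For $i=n$ we do not integrate by parts. Instead we use the pointwise inequality
\[
\Div\sigma\cdot\partial_n^2v\ge c^{-1}a|\partial_n^2v|^2-c\,a|DD'v|^2 .
\]
It follows from \eqref{bj}, since $\partial_n^2v$ is the only second derivative not contained in $DD'v$. Consequently, the terms in which no derivative falls on $\eta^2m$ sum to at least
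\[
\int\eta^2m\,a\Big[(c^{-1}-c\,\theta)|DD'v|^2+c^{-1}\theta|\partial_n^2v|^2\Big]dx .
\]
We fix $\theta$ so small that this is at least $c_*\int\eta^2m\,a|D^2v|^2dx$, with $c_*=c_*(n,N,p,\nu,L)>0$. By \eqref{Dm}, the remaining terms are bounded in modulus by
\[
c\,\gamma\int\eta^2m\,a|D^2v|^2dx+c\int\eta|D\eta|\,m\,a|Dv||D^2v|\,dx .
\]
Choose $\gamma\le\frac2n$ with $c\gamma\le c_*/2$. Apply Young's inequality, integrate in time, and let $\delta\downarrow0$. The claim follows from three observations: $\Theta$ is comparable to $H^2$, we have $a|Dv|^2\le cAH^2$, and $A|DH|^2\le c\,a|D^2v|^2$. The last one holds because $DH=0$ almost everywhere on $\{|Dv|\le1\}$.
\end{proof}

\subsection{Concluding the proof}
Put $Y=H^{1+\gamma}$ and $X=AY^{2+4/n}$. Then
\[
|DX|\le cX\frac{|DH|}H,\qquad X^{\frac{n-1}n}=X^{\frac{n-2}{2n}}\,Y^{\frac2n}\,A^{\frac12}Y .
\]
For almost every $t$ the function $Y(\cdot,t)$ is locally in $W^{1,2}$ up to $\Gamma$, so $X(\cdot,t)$ is locally integrable. Let $0\le\eta\le1$ be a spatial cut-off function. Apply the Sobolev inequality $W^{1,1}\subset L^{n/(n-1)}$ in the half-space to $\eta^{2n-2}X^{(n-1)/n}$. Then use H\"older's inequality with exponents $\frac{2n}{n-2}$, $n$ and $2$, where the first is $\infty$ if $n=2$. After dividing by $(\int\eta^{2n}X\,dx)^{(n-2)/(2n)}$ and squaring, we obtain
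\[
\int\eta^{2n}X\,dx\le c\Big(\int_{\spt\eta}Y^2dx\Big)^{\frac2n}\int_{\spt\eta}\big(AH^{2\gamma}|DH|^2+AY^2|D\eta|^2\big)dx .
\]
Integrate in time and use Lemma \ref{lem:cacc} with an intermediate radius. For $\frac12\le r<s<\frac34$ this gives
\begin{equation}\label{reverse}
\int_{Q_r^+}X\,dz\le c\Big(\frac1{(s-r)^2}\int_{Q_s^+}(1+A)H^{2+2\gamma}dz\Big)^{1+\frac2n}<\infty .
\end{equation}

Since $1\le AH^{(2-p)_+}$, the integrand on the right is at most
\[
2AH^{2+2\gamma+(2-p)_+}=2X^\vartheta(AH^2)^{1-\vartheta},\qquad\vartheta=\frac{2\gamma+(2-p)_+}{2\gamma+(4+4\gamma)/n}.
\]
The condition $\vartheta(1+\frac2n)<1$ is equivalent to $(2-p)_+<\frac4{n+2}$, that is, to $p>\frac{2n}{n+2}$. So the inequalities of H\"older and Young, together with \eqref{energy}, turn \eqref{reverse} into
\[
\int_{Q_r^+}X\,dz\le\frac12\int_{Q_s^+}X\,dz+\frac{c(\kappa)}{(s-r)^\alpha}
\]
for some $\alpha>0$ independent of $k$. Lemma \ref{lem:it} on $[\frac12,\frac23]$ yields $\int_{Q^+_{1/2}}X\,dz\le c(\kappa)$. As $k\to\infty$ we have $X\to\max\{1,|Dw|\}^\chi$ almost everywhere, where
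\[
\chi=p+\tfrac4n+2\gamma\big(1+\tfrac2n\big).
\]
Fatou's lemma completes the proof of Theorem \ref{thm:apriori}, and hence of Theorem \ref{thm:CZ}.\qed

\section{Proof of optimality}

We give the proof for $N=2$. For $N>2$, let the field $b_0$ below act as the identity on the additional rows; nothing else changes. Components of maps and rows of matrices carry the superscripts $(1)$ and $(2)$. We identify $v$ with $v^{(1)}+iv^{(2)}\in\mathbb C$.

All maps are periodic in $x$, and no constant depends on the period. Constants $C$ depend only on $n$. Constants $C_R$ may also depend on $p$ and on the large parameter $R$.

\subsection{One step for a system with linear growth}
Given $C_0,c_0>0$, we call a smooth periodic map $v_0$ \emph{admissible} if
\begin{equation}\label{adm}
\|De^{\Delta/2}v_0\|_\infty\le C_0,\qquad D^2\big(e^\Delta v_0^{(2)}\big)(0)\ge c_0I .
\end{equation}

\begin{lemma}\label{lem:step}
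There are constants $C_0\ge\sqrt n$, $c_0\in(0,e^{-1}]$, $r,\tau,c_1\in(0,1)$ and $R_0$, depending only on $n$, with the following property. Let $R\ge R_0$, and put
\[
S=\frac R{\log R},\qquad\lambda=c_1\tau S^{n/2},\qquad T=2+\tau .
\]
For every admissible $v_0$ there is a field $b_0(t,\xi)$ on $[0,T]\times\R^{2n}$, piecewise continuous in $t$ and smooth in $\xi$, with
\begin{equation}\label{b0}
b_0(t,0)=0,\qquad|\partial_\xi b_0|\le2,\qquad\langle\partial_\xi b_0\,\xi_o,\xi_o\rangle\ge\tfrac12R^{-2}|\xi_o|^2 ,
\end{equation}
such that the periodic solution of $\partial_tv=\Div b_0(t,Dv)$, $v(\cdot,0)=v_0$, is smooth in $x$ and satisfies:
\begin{enumerate}
\item[(a)] $|Dv|\le\|Dv_0\|_\infty$ for $t\le1$, and $|Dv|\le C_R$ for $1\le t\le T$;
\item[(b)] $D^2v^{(2)}\ge\frac12c_0I$ on $B_r\times[1,1+\tau]$;
\item[(c)] the rescaled map $\tilde v(y)=\lambda^{-1}R\,v(y/R,T)$ satisfies
\[
\|D\tilde v\|_\infty\le\tfrac12C_0,\qquad D^2\big(e^\Delta\tilde v^{(2)}\big)(0)\ge2c_0I .
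\]
\end{enumerate}
\end{lemma}

\begin{proof}
The values of $C_0$ and $c_0$ will be fixed in Step 3, by estimates whose constants $C$ do not depend on them.

\emph{Step 1: the field.} We take
\[
b_0(t,\xi)=\begin{cases}
\xi,&0\le t<1,\\
\big(R^{-2}\xi^{(1)}+\psi(t,\xi^{(2)})-\psi(t,0),\ \xi^{(2)}\big),&1\le t<1+\tau,\\
R^{-2}(1+iS)\,\xi,&1+\tau\le t\le T,
\end{cases}
\]
with a function $\psi$ still to be chosen. Whatever $\psi$ is, $v^{(2)}=e^{t\Delta}v_0^{(2)}$ for $t\le1+\tau$. By \eqref{adm}, its spatial derivatives of orders one to four are bounded by $CC_0$ for $1\le t\le1+\tau$. Hence (b) holds for suitable $r$ and $\tau$ depending on $n,c_0,C_0$. For $t\in[1,1+\tau]$ the map $Dv^{(2)}(\cdot,t)$ is therefore a diffeomorphism of $B_r$ onto an open set $O_t$. Its inverse $X_t$ satisfies $|DX_t|\le C/c_0$.

Consider the real vector field
\[
\Sigma=S^{n/2}\big(i\,DG_{1-iS}-i\,DG_{1+iS}\big).
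\]
By \eqref{gauss}, $|\Sigma|+|D\Sigma|\le C$. Fix $\eta\in C_0^\infty(B_1;[0,1])$ with $\eta=1$ on $B_{1/2}$. Define
\[
\psi(t,\xi^{(2)})=c_1R^{-2}\,\eta\big(X_t(\xi^{(2)})/r\big)\,\Sigma\big(RX_t(\xi^{(2)})\big)\qquad\text{for }\xi^{(2)}\in O_t,
\]
and $\psi=0$ otherwise. This function is smooth. If $R\ge1/r$ and $c_1=c_1(n,c_0)$ is small, then $|\partial_\xi\psi|\le R^{-1}$. In the second phase this gives
\[
\langle\partial_\xi b_0\,\xi_o,\xi_o\rangle\ge R^{-2}|\xi_o^{(1)}|^2+|\xi_o^{(2)}|^2-R^{-1}|\xi_o^{(1)}||\xi_o^{(2)}|\ge\tfrac12R^{-2}|\xi_o|^2 .
\]
In the third phase, multiplication by $i$ is skew-symmetric. So \eqref{b0} holds.

\emph{Step 2: the solution.} Write
\[
\psi\big(t,Dv^{(2)}(x,t)\big)=c_1R^{-2}\,\Sigma_t(Rx).
\]
The map $Dv^{(2)}$ may take values in $O_t$ at points outside $B_r$, and we do not try to control where this happens. We only use that
\begin{equation}\label{Sigmat}
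|\Sigma_t|\le C\ \text{ everywhere},\qquad\Sigma_t(y)=\Sigma(y)\ \text{ for }|y|<\tfrac12rR .
\end{equation}
In the second phase $v^{(1)}$ solves a heat equation with diffusivity $R^{-2}$ and a smooth source. Duhamel's formula gives $v(\cdot,T)=v_{\rm old}+v_{\rm new}$, where
\begin{align*}
v_{\rm old}&=e^{R^{-2}(1+iS)\Delta}\big(e^{(1+\tau R^{-2})\Delta}v_0^{(1)}+i\,e^{(1+\tau)\Delta}v_0^{(2)}\big),\\
v_{\rm new}&=c_1R^{-2}\int_1^{1+\tau}e^{R^{-2}(\alpha(t)+iS)\Delta}\Div\big[\Sigma_t(R\,\cdot)\big]\,dt,
\end{align*}
and $\alpha(t)=2+\tau-t\in[1,2]$. The corresponding formulas at intermediate times give (a). Here we use that $\psi(t,Dv^{(2)})$ has a bounded spatial gradient, and that the kernels of the third phase have $L^1$-norm $|1+iS|^{n/2}$.

\emph{Step 3: focusing.} The map $v_{\rm old}$ is obtained from the components of $e^{\Delta/2}v_0$ by operators $e^{\theta\Delta}$ with $\Re\theta\ge\frac12$ and $|\theta|\le3$. Hence $\|Dv_{\rm old}\|_\infty\le CC_0$. After rescaling,
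\[
\|D\tilde v_{\rm old}\|_\infty+\|D^2e^\Delta\tilde v_{\rm old}\|_\infty\le CC_0\lambda^{-1}\to0\qquad\text{as }R\to\infty .
\]
By the choice of $\lambda$, the rescaled new part is
\[
\tilde v_{\rm new}=S^{-n/2}\fint_1^{1+\tau}G_{\alpha(t)+iS}*\Div\Sigma_t\,dt .
\]
From \eqref{gauss} and \eqref{Sigmat} we get $\|D\tilde v_{\rm new}\|_\infty\le C$. We fix $C_0=\max\{4C,\sqrt n\}$.

In $D^2e^\Delta\tilde v_{\rm new}(0)$ we may replace $\Sigma_t$ by $\Sigma$. By \eqref{gauss} and \eqref{Sigmat}, the error is at most
\[
CS^{-n}\int_{|y|\ge rR/2}e^{-|y|^2/(16S^2)}\,dy ,
\]
which tends to zero because $R/S=\log R$. Furthermore,
\[
S^{-n/2}\,G_{\alpha+1+iS}*\Div\Sigma=i\,\Delta G_{\alpha+2}-i\,\Delta G_{\alpha+2+2iS}.
\]
The Hessian of the last term is $O(S^{-n/2})$. The first term lies in the second component, and
\[
D^2\Delta G_{\alpha+2}(0)=\frac{n+2}{4(\alpha+2)^2}\,G_{\alpha+2}(0)\,I\ge4c_0I\qquad\text{for }\alpha\in[1,2],
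\]
with a suitable $c_0=c_0(n)\le e^{-1}$. This fixes $c_0$, and then $r$, $\tau$ and $c_1$. Statement (c) follows for large $R$, uniformly in $v_0$.
\end{proof}

For $p=2$ this lemma can be iterated directly, and the reader may continue with Section \ref{sec:iteration}. For general $p$ we have to modify $b_0$.

\subsection{Passing to $p$-growth}
Let $\Lambda\ge2$, $\delta\in(0,1]$ and $\mu'\in[0,\delta]$. We change $b_0$ essentially only for $|\xi|\ge\Lambda$ and for $|\xi|\le2\delta$. Put
\begin{align*}
b_1(t,\xi)&=\Big[1-\zeta\Big(\frac{|\xi|}{2\Lambda}\Big)\Big]b_0(t,\xi)+K\Lambda\,h_p\Big(\frac\xi\Lambda\Big),\\
b_2(t,\xi)&=\zeta\Big(\frac{|\xi|}\delta\Big)b_1(t,\xi)+K\delta\,\ell\Big(\frac\xi\delta\Big),
\end{align*}
where
\[
\ell(\xi)=\arctan\Big(\big((\mu'/\delta)^2+|\xi|^2\big)^{\frac{p-2}2}|\xi|\Big)\frac\xi{|\xi|}.
\]
The field $\ell$ is bounded and monotone, and it is smooth if $\mu'>0$. It satisfies $D\ell\simeq((\mu'/\delta)^2+|\xi|^2)^{(p-2)/2}$ for $|\xi|\le2$, and $|D\ell|\le c/|\xi|$ for $|\xi|\ge1$.

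Differentiating the two cut-offs produces terms bounded by an absolute constant. They are dominated by the added fields if $K=K(n,p)$ is large. Hence
\begin{equation}\label{b2}
\partial_\xi b_2\simeq(\mu'^2+|\xi|^2)^{\frac{p-2}2},\qquad b_2(t,0)=0,
\end{equation}
with constants that depend on $n,p,R,\Lambda,\delta$, but not on $\mu'$ or $v_0$. On the other hand, with constants $C_R$ that are \emph{independent of $\Lambda,\delta,\mu'$},
\begin{equation}\label{b1}
\partial_\xi b_1\simeq\max\{1,|\xi|/\Lambda\}^{p-2},\qquad|b_2-b_1|\le C_R\delta .
\end{equation}
Also $b_1=b_0$ for $|\xi|\le\Lambda$.

Let $\varphi(s)=s^2\max\{1,s/\Lambda\}^{p-2}$. For $|\xi_o|\le\Lambda$ and $s=|\xi-\xi_o|$, \eqref{b1} implies
\begin{equation}\label{mono}
\begin{gathered}
\langle b_1(t,\xi)-b_1(t,\xi_o),\xi-\xi_o\rangle\ge C_R^{-1}\varphi(s),\\
|b_1(t,\xi)-b_1(t,\xi_o)|\le C_R\,\frac{\varphi(s)}s .
\end{gathered}
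\end{equation}
The function $\varphi(s)/s$ is increasing, and its logarithmic derivative with respect to $\log s$ lies between $1$ and $p-1$. So Young's inequality holds uniformly in $\Lambda$: for every $\sigma>0$,
\begin{equation}\label{young}
\frac{\varphi(s)}s\,s'+\frac{\varphi(s')}{s'}\,s\le\sigma\varphi(s)+c(p,\sigma)\varphi(s').
\end{equation}

\subsection{Comparison estimates}
The period will become arbitrarily large, so we use the uniformly local norm
\[
\|f\|_*=\sup_{x_o\in\R^n}\|f\|_{L^2(B_1(x_o))}.
\]
Put $\bar p=\min\{p,2\}$ and $\vartheta=1+\frac n2-\frac n{\bar p}\in(0,1]$.

\begin{lemma}\label{lem:stab}
Let $v$ and $b_0$ be as in Lemma \ref{lem:step}, and assume $|Dv|\le\Lambda$. Let $u$ be a weak solution of $\partial_tu=\Div b_2(t,Du)$ on $[0,T]$, with the same period as $v$ and with $\|u(0)-v_0\|_*\le\delta$. There are constants $C_R$ and $\delta_R>0$, independent of $\Lambda,\delta,\mu'$, such that for $\delta\le\delta_R$
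\begin{gather}
\sup_t\|u(t)-v(t)\|_*^2+\sup_{x_o}\int_0^T\!\!\int_{B_1(x_o)}\varphi(|Du-Dv|)\,dz\le C_R\delta^2\le1,\label{close}\\
\|u(\cdot+h,T)-u(\cdot,T)\|_*\le C_R|h|^{\vartheta/2}\qquad\text{for }|h|\le1 .\label{modulus}
\end{gather}
\end{lemma}

\begin{proof}
The difference $e=u-v$ solves
\[
\partial_te=\Div\big(b_1(t,Du)-b_1(t,Dv)+E\big),\qquad|E|\le C_R\delta=C_R\frac{\varphi(\delta)}\delta .
\]
Let
\[
I(t)=\|e(t)\|_*^2,\qquad J(t)=\sup_{x_o}\int_0^t\!\!\int_{B_1(x_o)}\varphi(|De|)\,dz .
\]
By periodicity, both are finite and $I$ is continuous. Test with $\eta e$, where $\eta$ is a cut-off function between $B_1(x_o)$ and $B_2(x_o)$. Use \eqref{mono} and \eqref{young}, cover $B_2(x_o)$ by unit balls, and take the supremum over $x_o$. Absorbing a small multiple of $J$ gives
\[
I(t)+J(t)\le C_R\delta^2+C_R\sup_{x_o}\int_0^t\!\!\int_{B_1(x_o)}\varphi(|e|)\,dz .
\]
If $p\le2$, then $\varphi(|e|)\le|e|^2$. If $p>2$, then $\Lambda^{2-p}s^p\le\varphi(s)\le s^2+\Lambda^{2-p}s^p$. In that case we use the interpolation inequality
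\[
\int_{B_1}|e|^p\,dx\le\sigma\int_{B_1}|De|^p\,dx+c(\sigma)\|e\|_{L^2(B_1)}^p
\]
and absorb $J$ once more. In both cases
\[
I(t)+J(t)\le C_R\delta^2+C_R\int_0^t\big(I+I^{\max\{1,p/2\}}\big)\,dt' .
\]
As long as $I\le1$, Gronwall's lemma gives $I+J\le C_R\delta^2$. For small $\delta$, continuity extends this bound to $[0,T]$. This proves \eqref{close}.

For \eqref{modulus} we work on $[T-1,T]$, where $|Dv|\le C_R$ by Lemma \ref{lem:step}(a). Write $\tau_hu=u(\cdot+h)-u$. By \eqref{close},
\begin{equation}\label{apr}
\int_{T-1}^T\int_{B_3(x_o)}\varphi(|Du|)\,dz\le C_R,\qquad\sup_{T-1\le t\le T}\|\tau_hu(t)\|_*\le C_R .
\end{equation}
The field $b_2$ is monotone and independent of $x$. Testing the system for $\tau_hu$ with $(t-T+1)\,\eta\,\tau_hu$ therefore gives
\[
\int_{B_1(x_o)}|\tau_hu(T)|^2dx\le C\int_{T-1}^T\int_{B_2(x_o)}\big(|\tau_hu|^2+|\tau_h[b_2(t,Du)]|\,|\tau_hu|\big)dz .
\]
We have $|b_2(t,\xi)|\le C_R(1+\varphi(|\xi|)/|\xi|)$ and $|\tau_hu(x)|\le|h|\int_0^1|Du(x+sh)|\,ds$. By \eqref{young} and \eqref{apr}, the second term contributes at most $C_R|h|$.

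For the first term, Sobolev's embedding and interpolation give
\[
\|\tau_hu\|_{L^2(B_2)}\le c|h|^\vartheta\|Du\|_{L^{\bar p}(B_3)}.
\]
We use this for one factor $\|\tau_hu\|_{L^2(B_2)}$, and the second bound in \eqref{apr} for the other. Since $s^{\bar p}\le1+\varphi(s)$, the first term contributes at most $C_R|h|^\vartheta$.
\end{proof}

The constant in \eqref{close} is large, so errors would grow if we simply repeated the step. Estimate \eqref{modulus} prevents this. It allows us to move most of the error into the next comparison map, to which the next field is then adapted.

Call a periodic map $u_0\in L^2_{\rm loc}$ \emph{prepared} if there is an admissible $v_0$ with the same period such that
\[
\|u_0-v_0\|_*\le\delta,\qquad\|Dv_0\|_\infty\le\Lambda .
\]

\begin{lemma}\label{lem:rep}
For each $R\ge R_0$ one can choose $\delta$ and $\Lambda\ge C_0$ such that the following holds for all $\mu'\in[0,\delta]$. Let $u_0$ be prepared, let $b_2$ be the field constructed from the corresponding $v_0$, and let $u$ be the periodic solution of $\partial_tu=\Div b_2(t,Du)$ with $u(0)=u_0$. Then $\tilde u(y)=\lambda^{-1}R\,u(y/R,T)$ is prepared, and
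\begin{equation}\label{lower}
\int_0^T\!\!\int_{B_1}|Du|\,dz\ge c_2(n)>0 .
\end{equation}
\end{lemma}

\begin{proof}
Take $\Lambda$ at least as large as the constant in Lemma \ref{lem:step}(a). Then $|Dv|\le\Lambda$, and Lemma \ref{lem:stab} applies. For $\tilde e=\tilde u-\tilde v$ it yields
\[
\|\tilde e\|_*\le C_R\delta,\qquad\|\tau_h\tilde e\|_*\le C_R|h|^{\vartheta/2}\quad(|h|\le1).
\]
Let $\rho_s$ be a standard mollifier on the scale $s\le1$, and put $\tilde v_0=\tilde v+\rho_s*\tilde e$. We have $\|\rho_s*\tilde e\|_*\le C_R\delta$ for every $s$, and $\|D^je^{\Delta/2}f\|_\infty\le c_j\|f\|_*$ for every $f$. By Lemma \ref{lem:step}(c), $\tilde v_0$ is admissible if $\delta$ is small in terms of $n,p,R$.

By Lemma \ref{lem:step}(b), the integral of $|Dv|$ over $B_r\times(1,1+\tau)$ is at least some $2c_2(n)>0$. Moreover $s'\le\delta+\varphi(s')/\delta$ for all $s'\ge0$, so \eqref{close} gives $\int_0^T\!\int_{B_1}|Du-Dv|\,dz\le C_R\delta$. Hence \eqref{lower} holds for small $\delta$. This fixes $\delta$.

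Next choose $s$ so small that
\[
\|\tilde u-\tilde v_0\|_*=\|\tilde e-\rho_s*\tilde e\|_*\le C_Rs^{\vartheta/2}\le\delta .
\]
Finally, $\|D\tilde v_0\|_\infty\le C_0+C_Rs^{-1-n/2}$, and we take $\Lambda$ at least this large. None of the earlier choices depends on $\Lambda$.
\end{proof}

\subsection{Concluding the proof of Theorem \ref{thm:sharp}}\label{sec:iteration}
Write $\lambda=R^\beta$. Then $\beta\to\frac n2$ as $R\to\infty$. Since $q>p+\frac4n$ and $p>\frac{2n}{n+2}>2-\frac4n$, we can fix $R\ge R_0$ so that
\begin{equation}\label{choice}
\beta>0,\qquad\beta(q+2-p)>n+2,\qquad2+\beta(p-2)>0 .
\end{equation}
Choose $\delta$ and $\Lambda$ by Lemma \ref{lem:rep}. For $k\ge0$ put
\[
\lambda_k=\delta^{-1}\lambda^k,\qquad r_k=R^{-k},\qquad s_k=r_k^2\lambda_k^{2-p},\qquad t_k=T\sum_{i<k}s_i .
\]
By the last condition in \eqref{choice}, $t_k$ increases to a finite limit $T_*$.

The map $-\sum_i\cos x_i\,{\bf e}_2$ is admissible, since $C_0\ge\sqrt n$ and $c_0\le e^{-1}$. It is therefore prepared. Starting from it, we apply Lemma \ref{lem:rep} repeatedly, with $\mu'=\mu/\lambda_k\le\delta$ in step $k$. This produces fields $b_2^k$ and solutions $u_k$ on $[0,T]$ with $u_{k+1}(0)=\tilde u_k$. For $t_k\le t<t_{k+1}$ define
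\[
b(t,\xi)=\lambda_k^{p-1}\,b_2^k\Big(\frac{t-t_k}{s_k},\frac\xi{\lambda_k}\Big),\qquad u(x,t)=\lambda_kr_k\,u_k\Big(\frac x{r_k},\frac{t-t_k}{s_k}\Big).
\]
For $t\ge T_*$ let $b(t,\xi)=(\mu^2+|\xi|^2)^{(p-2)/2}\xi$.

By \eqref{b2}, $b(t,0)=0$ and $\partial_\xi b\simeq(\mu^2+|\xi|^2)^{(p-2)/2}$, with constants independent of $k$. So $b$ satisfies \eqref{structure}. The map $u$ is $2\pi$-periodic, is continuous with values in $L^2$ across the times $t_k$, and solves $\partial_tu=\Div b(t,Du)$. By uniqueness, it agrees for $t<T_*$ with the global periodic weak solution having the same initial values.

By \eqref{lower} and H\"older's inequality,
\[
\int_{t_k}^{t_{k+1}}\!\!\int_{B_{r_k}}|Du|^q\,dz\ge c\,\lambda_k^q\,r_k^n\,s_k=c\,\delta^{p-q-2}R^{k[\beta(q+2-p)-n-2]},
\]
with $c>0$ independent of $k$. By \eqref{choice} the right-hand side tends to infinity. The cylinders shrink to $(0,T_*)$, so $Du\notin L^q$ in any neighborhood of this point.

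If $p=2$, the field $b_0$ already satisfies \eqref{structure}, and $\tilde v$ is admissible by Lemma \ref{lem:step}(c). We may then use $b_0$ and $v$ in place of $b_2$ and $u$ in every step, with $\delta=1$. The resulting solution is smooth in $x$ for $t<T_*$.\qed

\subsection{Proof of Corollary \ref{cor}}
Sufficiency is Theorem \ref{thm:CZ}. Let $q>p+\frac4n$, and take $b$ and $u$ from Theorem \ref{thm:sharp}. Suppose that \eqref{CZest} holds for $a=b$ on the cylinder $B_1\times(\frac12T_*,\frac32T_*)$.

Let $g_k$ and $\sigma_k$ be space-time mollifications of $u$ and $b(t,Du)$, so that $\partial_tg_k=\Div\sigma_k$. Let $w_k$ solve \eqref{CD} in this cylinder with $F=0$, $f=0$ and datum $g_k$. Testing with $w_k-g_k$ gives
\[
\int\big\langle b(t,Dw_k)-\sigma_k,\,Dw_k-Dg_k\big\rangle\,dz\le0 .
\]
Since $\sigma_k-b(t,Dg_k)\to0$ in $L^{p'}$, monotonicity implies $Dw_k\to Du$ in $L^p$.

Without changing $w_k$, we may modify $g_k$ away from the parabolic boundary so that it vanishes on a fixed small cylinder $Q_{2\varrho}(0,T_*)$. Then \eqref{CZest} bounds $Dw_k$ in $L^q(Q_\varrho(0,T_*))$ uniformly in $k$. By Fatou's lemma $Du\in L^q(Q_\varrho(0,T_*))$, which contradicts Theorem \ref{thm:sharp}.\qed

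\end{document}
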